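\document​class[10pt,a4paper]{article}
\usepackage[vmargin=1.3in,hmargin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmS}{\mathrm{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\title{H\"older symplectic structures and Hofer's question on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Suppose that a closed topological manifold has an atlas whose transition maps are, locally, uniform limits of symplectic embeddings with bounded $\alpha$--H\"older norms. We prove that its second real cohomology is non-zero if $\alpha>(\sqrt5-1)/2$. In particular, no sphere of dimension greater than two has such an atlas. This answers a H\"older version of a question of Hofer, whose original version imposes no H\"older bound. The previous result of this kind was for bi-Lipschitz atlases. Our exponent is independent of the dimension, and lies below the range in which Jacobians can be defined by continuity. The proof shows that the Poisson bracket of two functions that are smooth in different charts is still skew-symmetric, and it uses the $C^0$--rigidity of characteristics to construct the class of the symplectic form.
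\end{abstract}

Helmut Hofer asked whether a sphere other than $\rmS^2$ can have an atlas whose transition maps are locally uniform limits of symplectic embeddings; see~\cite[Problem~41]{MS} and~\cite{CZ}. For smooth atlases, Stokes' theorem says no, because a symplectic form on a closed manifold is never exact. We prove that this obstruction persists for atlases that may be nowhere differentiable.

Call a homeomorphism between open subsets of $\bbR^{2n}$ \emph{$\alpha$--symplectic} if, near every point, it is a uniform limit of smooth symplectic embeddings whose $\alpha$--H\"older seminorms are bounded. An atlas is $\alpha$--symplectic if all of its transition maps are. Our main result is the following (see Corollary~\ref{cor:main}).

\begin{letterthm}\label{thm:A}
Let $M$ be a closed topological manifold of dimension $2n>0$ with an $\alpha$--symplectic atlas, where
\[
\alpha>\frac{\sqrt5-1}{2}=0.618\ldots
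\]
Then $\rmH^2(M;\bbR)\ne0$. In particular, for $n\geqslant2$, neither $\rmS^{2n}$ nor $\rmS^1\times\rmS^{2n-1}$ has such an atlas.
\end{letterthm}

This falls short of Hofer's question as it was posed: our proof needs the H\"older bound on the approximating maps, and we make no claim about arbitrary uniform limits. On the other hand, the conclusion applies to manifolds such as $\rmS^6$, $\rmS^1\times\rmS^3$ and $\rmS^3\times\rmS^3$. These are almost complex, so their tangent bundles cannot exclude them.

The closest earlier result that we know is due to Joksimovi\'c (see the account in~\cite[Sec.~1.1]{CZ}). It excludes the spheres when the transition maps are bi-Lipschitz and preserve the symplectic form almost everywhere. Cristofaro-Gardiner and Zhang~\cite{CZ} show that a topological symplectic manifold has a canonical bi-Lipschitz structure, and they deduce that some topological $4$--manifolds have no topological symplectic structure. Their bi-Lipschitz charts need not be symplectic. They ask whether this can be arranged, since that would answer Hofer's question.

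Our second result shows that much less would suffice. In Definition~\ref{def:weak} we introduce \emph{weakly $\alpha$--symplectic} maps: these are $\alpha$--H\"older homeomorphisms that preserve the volume and, in the sense of distributions, the symplectic form and the Poisson bracket. No approximating maps are required. Bi-Lipschitz symplectic maps are of this kind for every $\alpha$, so the next theorem contains the bi-Lipschitz case.

\begin{letterthm}\label{thm:B}
Let $M$ be a closed topological manifold of dimension $2n>0$ with a weakly $\alpha$--symplectic atlas, where $\alpha>1/\sqrt2$. Then $\rmH^2(M;\bbR)\ne0$.
\end{letterthm}

There are two reasons why the classical proof does not carry over. The first is that it integrates forms of degree $2n$. The Jacobian of a H\"older map of $\bbR^{2n}$ can be defined by continuity only for exponents above $1-1/(2n)$; see Brezis--Nguyen~\cite{BN} and Z\"ust~\cite{Zust}. That bound is at least $3/4$ for $n\geqslant2$, and it tends to $1$. We avoid it by using only $1$--forms and vector fields. In their pairing, which goes back to Young~\cite{Young}, a pair of nearby points takes the place of a tangent vector.

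The second reason is that H\"older exponents multiply under composition, so an identity that holds for any two charts need not survive a third. This affects both the skew-symmetry of the Poisson bracket and the cocycle condition for the symplectic class. Their treatment accounts for the two exponents above. For the cocycle condition in Theorem~\ref{thm:A} we use the rigidity theorem of Opshtein~\cite{Opshtein} and Humili\`ere--Leclercq--Seyfaddini~\cite{HLS}.

Section~\ref{sec:young} collects what we need about H\"older $1$--forms. In Section~\ref{sec:two} we compare two charts, prove the skew-symmetry of the bracket, and illustrate the method on a spherical shell. Section~\ref{sec:three} deals with three charts and constructs the symplectic class. In Section~\ref{sec:stokes} we express the volume in terms of a cocycle for that class and deduce the two theorems.

\section{H\"older one-forms}\label{sec:young}

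The material in this section is standard and involves no symplectic geometry.

\begin{notation}
For an open set $U\subseteq\bbR^m$ and $0<s\leqslant1$, we write $C^s(U)$ for the locally $s$--H\"older functions. A sequence \emph{converges boundedly in $C^s$} if it converges locally uniformly and its $s$--H\"older seminorms are locally bounded. The mollifications of a function in $C^s$ converge to it in this sense. We write $\langle\theta,X\rangle$ for the pairing of a distributional $1$--form with a smooth vector field. It is defined whenever their supports have compact intersection, and it equals $\int\theta(X)$ when $\theta$ is smooth.
\end{notation}

Let $F\in C^s(U)$ and $G\in C^t(U)$ with $s+t>1$. By Young's theorem~\cite{Young}, the Riemann--Stieltjes integral of $F\,dG$ exists along every segment $[x,y]$ in $U$, and
\begin{equation}\label{eq:young}
\Bigl|\int_{[x,y]}F\,dG-F(x)\bigl(G(y)-G(x)\bigr)\Bigr|\leqslant C\,|y-x|^{s+t}.
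\end{equation}
Here $C$ depends only on $s+t$ and on the two seminorms along the segment. Thus Riemann sums of mesh $r$ approximate the integral with error $O(r^{s+t-1})$, uniformly in bounded families. In particular, these line integrals are continuous under bounded convergence.

For a coordinate vector $e$ and a test function $\chi$, put
\begin{equation}\label{eq:pairs}
\langle F\,dG,\chi e\rangle=\lim_{r\to0}\frac1r\int\chi(x)F(x)\bigl(G(x+re)-G(x)\bigr)\,dx.
\end{equation}

\begin{proposition}\label{prop:pairing}
For $s+t>1$, formula~\eqref{eq:pairs} defines a distributional $1$--form $F\,dG$. It is continuous under bounded convergence of $F$ in $C^s$ and of $G$ in $C^t$.
\end{proposition}

\begin{proof}
On each line parallel to $e$, the expression under the limit is an average of Riemann sums of mesh $r$ for $\int\chi F\,dG$. By~\eqref{eq:young} it converges at the rate $O(r^{s+t-1})$, uniformly for bounded families of $F$, $G$ and $\chi$. For fixed $r$ it is continuous under uniform convergence.
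\end{proof}

The formula does not mention $s$ or $t$. It gives the usual form if $G$ is Lipschitz, and it gives the distributional derivative $dG$ if $F=1$. The support of $F\,dG$ lies in $\supp F\cap\supp dG$.

From now on, $\alpha$ denotes an exponent with $1/2<\alpha\leqslant1$.

\begin{lemma}\label{lem:rules}
The following rules hold for functions in $C^\alpha(U)$.
\begin{enumerate}
\item We have $d(FG)=F\,dG+G\,dF$.
\item If $P$ is smooth near the image of $G=(G_1,\dots,G_N)$, then $F\,d(P(G))=\sum_bF\,\partial_bP(G)\,dG_b$.
\item If $\sum_bF_b\,dG_b=0$, then $\sum_bFF_b\,dG_b=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two hold for smooth functions. The third holds for smooth $F$, which can be moved to the test field. Now mollify and apply Proposition~\ref{prop:pairing}.
\end{proof}

\begin{lemma}\label{lem:primitive}
Let $\theta=\sum_bF_b\,dG_b$, with $F_b,G_b\in C^\alpha(U)$, be closed as a distribution, and let $U$ be convex. Then $f(y)=\int_{[x_0,y]}\theta$ lies in $C^\alpha(U)$ and satisfies $df=\theta$. Locally uniformly, we have
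\begin{equation}\label{eq:increment}
f(y)-f(x)=\sum_bF_b(x)\bigl(G_b(y)-G_b(x)\bigr)+O(|y-x|^{2\alpha}).
\end{equation}
\end{lemma}

\begin{proof}
Let $T\subset U$ be a triangle. The integral of $\theta$ over the translate $\partial T+z$ is a continuous function of $z$ near $0$. Its convolution with a mollifier $\eta$ is the integral of $\eta*\theta$ over $\partial T+z$: this is clear for smooth $F_b$ and $G_b$, and both sides are continuous under bounded convergence. The form $\eta*\theta$ is smooth and closed. Hence the integral of $\theta$ over $\partial T$ vanishes, and $f(y)-f(x)=\int_{[x,y]}\theta$.

Now~\eqref{eq:increment} follows from~\eqref{eq:young}, and it shows that $f\in C^\alpha(U)$. Since $2\alpha>1$, inserting~\eqref{eq:increment} into~\eqref{eq:pairs} gives $df=\theta$.
\end{proof}

\section{Two charts: the Poisson bracket}\label{sec:two}

In this section we compare the Hamiltonian vector fields on the two sides of a single transition map.

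\begin{notation}
On $\bbR^{2n}$ we use coordinates $z=(q,p)$ and the forms $\lambda=\sum_aq_a\,dp_a$ and $\omega=d\lambda$. The Hamiltonian vector field $X_u$ of a smooth function $u$ is given by $\omega(X_u,-)=du$. It is divergence free, and $X_{p_a}=\partial/\partial q_a$. We put $\{F,G\}=dF(X_G)$.
\end{notation}

For smooth functions, one of which has compact support, integration by parts gives
\begin{equation}\label{eq:cyclic}
\int F\,\{G,u\}=\int u\,\{F,G\}.
\end{equation}
For every compactly supported $\rho\in C^\alpha(\bbR^{2n})$, it also gives
\begin{equation}\label{eq:euler}
n\int\rho=-\sum_a\langle q_a\,d\rho,X_{p_a}\rangle.
\end{equation}

\begin{definition}\label{def:weak}
A homeomorphism $h\colon U\to V$ between open subsets of $\bbR^{2n}$ is \emph{weakly $\alpha$--symplectic} if it is locally $\alpha$--H\"older, preserves Lebesgue measure, and has the following two properties.
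\begin{enumerate}
\item[(S1)] The form $h^*\lambda-\lambda$ is closed, where $h^*\lambda=\sum_a(q_a\circ h)\,d(p_a\circ h)$.
\item[(S2)] For all $F,G\in C^\infty(V)$ and $u\in C_c^\infty(U)$, we have
\[
\langle(F\circ h)\,d(G\circ h),X_u\rangle=\int u\cdot\bigl(\{F,G\}\circ h\bigr).
\]
\end{enumerate}
\end{definition}

Property (S1) says that $h^*\omega=\omega$. In view of~\eqref{eq:cyclic}, property (S2) says that $\{F\circ h,G\circ h\}=\{F,G\}\circ h$.

\begin{proposition}\label{prop:weak}
Every $\alpha$--symplectic homeomorphism is weakly $\alpha$--symplectic. So is every locally bi-Lipschitz homeomorphism that preserves $\omega$ almost everywhere.
\end{proposition}

\begin{proof}
All the conditions are local. Smooth symplectic embeddings $\varphi_k$ satisfy (S1) and (S2), and these pass to a bounded limit $h$ by Proposition~\ref{prop:pairing}. If $W$ is a small open ball and $F\in C_c(h(W))$, then $\supp F\subseteq\varphi_k(W)$ for large $k$, by a degree argument. Thus $\int_WF\circ\varphi_k=\int F$, and in the limit we see that $h$ preserves the measure.

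In the bi-Lipschitz case, the derivative is symplectic almost everywhere, so $h$ preserves the measure and, almost everywhere, the bracket. Pullback by a Lipschitz map commutes with $d$, which gives (S1). Formula~\eqref{eq:cyclic} extends to Lipschitz $F$ and $G$ by mollification, which gives (S2).
\end{proof}

\begin{example}
Let $S\colon\bbR^n\to\bbR$ have an $\alpha$--H\"older gradient. Mollifying $S$ shows that the shear $(q,p)\mapsto(q,p+\nabla S(q))$ and its inverse are $\alpha$--symplectic. If $\alpha<1$, we can take for $S$ a primitive of a Weierstrass function of $q_1$, and then the shear is nowhere differentiable.
\end{example}

Consider now two charts $z_i$ and $z_j$ on the same space $W$ such that both transition maps are weakly $\alpha$--symplectic. They define the same measure on $W$. We write $\langle-,-\rangle_i$ for the pairing computed in the chart $i$. A function that is smooth in one chart is $\alpha$--H\"older in the other. A function that is $\alpha$--H\"older in one chart is $\alpha^2$--H\"older in the other.

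If $u$ is smooth in the chart $i$ and $v$ is smooth in the chart $j$, there are two candidates for their bracket: we can differentiate $v$ along $X_u$, or $u$ along $X_v$. The following proposition, on which the rest of the paper depends, compares the two.

\begin{proposition}\label{prop:skew}
Let $u$ be smooth in the chart $i$, let $v$ be smooth in the chart $j$, and let $F$ be a function on $W$ such that $\supp F\cap\supp du\cap\supp dv$ is compact. Assume that
\begin{enumerate}
\item[(a)] the function $F$ is smooth in one of the two charts, or
\item[(b)] the function $F$ is locally $\alpha$--H\"older in one of the two charts, and $\alpha^2+\alpha>1$.
\end{enumerate}
Then
\begin{equation}\label{eq:skew}
\langle F\,dv,X_u\rangle_i=-\langle F\,du,X_v\rangle_j.
\end{equation}
\end{proposition}

\begin{proof}
By symmetry, we may assume that the hypothesis on $F$ holds in the chart $j$. Both sides are defined by Proposition~\ref{prop:pairing}. Neither changes if we multiply $F$ by a cutoff function, smooth in the chart $j$, that is equal to $1$ near the given compact set. Therefore we may assume that $F$ has compact support. After cutting $u$ off away from $\supp F$, we may assume the same for $u$.

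In case (a), property (S2) gives
\[
\langle F\,dv,X_u\rangle_i=\int u\,\{F,v\}=\langle u\,dF,X_v\rangle_j,
\]
where the bracket is taken in the chart $j$. Since $X_v$ is divergence free, we have $\langle d(uF),X_v\rangle_j=0$. The product rule now gives~\eqref{eq:skew}.

In case (b), let $F_\varepsilon$ be the mollifications of $F$ in the chart $j$. They satisfy~\eqref{eq:skew} by case~(a), and their supports lie in a fixed compact set. In the chart $j$ they converge to $F$ boundedly in $C^\alpha$, and $u$ lies in $C^\alpha$, so the right hand sides converge. In the chart $i$ they converge boundedly in $C^{\alpha^2}$, and $v$ lies in $C^\alpha$. As $\alpha^2+\alpha>1$, the left hand sides converge as well.
\end{proof}

Case (a) already shows that two balls cannot be glued along a shell to form a sphere. We include the argument because it displays the method in its simplest form; it will not be needed later.

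\begin{proposition}\label{prop:shell}
Let $n\geqslant2$ and $U=\{z\in\bbR^{2n}\mid r_0<|z|<r_1\}$. Let $h\colon U\to V\subseteq\bbR^{2n}$ and its inverse be weakly $\alpha$--symplectic. Then $h$ sends the inner side of each concentric sphere in $U$ to the bounded side of its image.
\end{proposition}

\begin{proof}
Choose a closed concentric shell $A\subset U$ around the given sphere, and a smooth function $\chi\colon\bbR^{2n}\to[0,1]$ that is $1$ on the bounded component of $\bbR^{2n}\setminus A$ and $0$ on the other. By Alexander duality, the complement of $h(A)$ has two components. Both meet $V$, so each contains the image of exactly one component of $U\setminus A$. Hence $\chi\circ h^{-1}$ extends to a function $\chi'\in C^\alpha(\bbR^{2n})$ that is locally constant outside $h(A)$. Let $\kappa\in\{0,1\}$ be its value at infinity. We have to show that $\kappa=0$.

Since $U$ is simply-connected, the form $h^*\lambda-\lambda$ is exact, and so it pairs to zero with $X_\chi$. Using Proposition~\ref{prop:skew}(a) and~\eqref{eq:euler}, we get
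\[
0<n\int\chi=\langle\lambda,X_\chi\rangle=\langle h^*\lambda,X_\chi\rangle=-\sum_a\langle q_a\,d\chi',X_{p_a}\rangle=n\int(\chi'-\kappa).
\]
As $\chi'\leqslant1$, this forces $\kappa=0$.
\end{proof}

\section{Three charts: the symplectic class}\label{sec:three}

Let $M$ be a closed topological manifold with a finite weakly $\alpha$--symplectic atlas $z_i=(q^i,p^i)\colon U_i\to\bbR^{2n}$. We will construct a class in $\rmH^2(M;\bbR)$ by the usual passage from a closed $2$--form to a \v{C}ech cocycle. The only step that is not formal concerns the triple intersections.

Write $\lambda_i=\sum_aq^i_a\,dp^i_a$. By (S1), the form $\lambda_j-\lambda_i$ is closed in the chart $j$. We restrict the charts to the members of a finite cover by sets of small diameter. By compactness, we can arrange that every non-empty intersection $U_i\cap U_j$ lies in a ball of the original chart $j$ on which the original chart $i$ is defined. Lemma~\ref{lem:primitive} then provides functions $f_{ij}$ on $U_i\cap U_j$ that are locally $\alpha$--H\"older in the chart $j$ and satisfy
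\begin{equation}\label{eq:f}
df_{ij}=\lambda_j-\lambda_i\qquad\text{in the chart $j$.}
\end{equation}
They are unique up to locally constant functions. On $U_i\cap U_j\cap U_l$ we put
\begin{equation}\label{eq:c}
c_{ijl}=f_{ij}+f_{jl}-f_{il}.
\end{equation}
We cannot conclude from~\eqref{eq:f} that $dc_{ijl}=0$, because the three equations hold in different charts. There are two ways around this. The first is an estimate.

\begin{proposition}\label{prop:constant1}
If $2\alpha^2>1$, then the functions $c_{ijl}$ are locally constant.
\end{proposition}

\begin{proof}
For nearby points $x$ and $y$, put $\Lambda_i(x,y)=\sum_aq^i_a(x)(p^i_a(y)-p^i_a(x))$ and $d_i(x,y)=|z_i(y)-z_i(x)|$. By~\eqref{eq:increment},
\[
f_{ij}(y)-f_{ij}(x)=\Lambda_j(x,y)-\Lambda_i(x,y)+O\bigl(d_j(x,y)^{2\alpha}\bigr).
\]
In the combination~\eqref{eq:c} the terms $\Lambda$ cancel. Since $d_j=O(d_l^\alpha)$, we are left with
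\[
c_{ijl}(y)-c_{ijl}(x)=O\bigl(d_l(x,y)^{2\alpha^2}\bigr).
\]
Thus $c_{ijl}$ is differentiable in the chart $l$, with derivative zero.
\end{proof}

The second way uses approximating maps and works for all $\alpha>1/2$. It rests on the following theorem of Humili\`ere, Leclercq, and Seyfaddini~\cite[Thm.~1]{HLS}, which extends Opshtein's theorem on hypersurfaces~\cite{Opshtein}.

\begin{theorem}\label{thm:HLS}
Let $K\colon U\to V$ be a homeomorphism between open subsets of symplectic manifolds that is a $C^0$--limit of smooth symplectic embeddings of $U$. Let $C$ be a smooth coisotropic submanifold. If $K(C\cap U)$ is smooth, then it is coisotropic, and $K$ maps the characteristic foliation of $C\cap U$ to that of $K(C\cap U)$.
\end{theorem}

\begin{proposition}\label{prop:constant2}
If the atlas is $\alpha$--symplectic, then the functions $c_{ijl}$ are locally constant.
\end{proposition}

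\begin{proof}
Equip $\bbR^{2n}\times\bbR\times\,]0,\infty[$, with coordinates $(z,t,r)$, with the symplectic form
\[
\Omega=d\bigl(r(dt+\lambda)\bigr)=dr\wedge(dt+\lambda)+r\omega.
\]
Let $h_{ij}=z_i\circ z_j^{-1}$. Regard $f_{ij}$ as a function of $z=z_j$, so that $df_{ij}=\lambda-h_{ij}^*\lambda$, and define
\[
H_{ij}(z,t,r)=\bigl(h_{ij}(z),\,t+f_{ij}(z),\,r\bigr).
\]

We claim that $H_{ij}$ is locally a uniform limit of symplectic embeddings. On a small ball, let $\varphi_k$ be symplectic embeddings that converge to $h_{ij}$ boundedly in $C^\alpha$. Let $f_k$ be the primitive of $\lambda-\varphi_k^*\lambda$ that agrees with $f_{ij}$ at the center. The functions $f_k$ and $f_{ij}$ are given by line integrals along radii, and by~\eqref{eq:young} the $f_k$ converge to $f_{ij}$ locally uniformly. The maps $(z,t,r)\mapsto(\varphi_k(z),t+f_k(z),r)$ preserve $r(dt+\lambda)$, and they converge to $H_{ij}$. This proves the claim.

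Homeomorphisms that are locally uniform limits of symplectic embeddings are closed under composition. They are also closed under inversion, because the inverses of a convergent sequence of open embeddings converge on compact subsets of the image of the limit. Therefore, the map
\[
K=H_{il}^{-1}\circ H_{ij}\circ H_{jl},\qquad K(z,t,r)=\bigl(z,\,t+c_{ijl}(z),\,r\bigr),
\]
is locally such a limit. Here $c_{ijl}$ is written in the chart $l$.

Let $u$ be a non-zero linear function on $\bbR^{2n}$, and let $C$ be a hypersurface of the form $\{u(z)=\text{const}\}$. The vector field $Y=X_u-\lambda(X_u)\,\partial/\partial t$ is tangent to $C$ and satisfies $\Omega(Y,-)=r\,du$. The characteristics of $C$ are therefore the trajectories of $Y$. Each of them is a graph over a line in $\bbR^{2n}$ with direction $X_u$, and translation in $t$ permutes them.

The map $K$ sends open subsets of $C$ to open subsets of $C$. By Theorem~\ref{thm:HLS}, it sends a short piece of a characteristic into a characteristic. The two lie over the same line and have the same coordinate $r$, so they differ by a translation in $t$. This means that $c_{ijl}$ is constant on short segments with direction $X_u$. Every direction is of this form, and the result follows.
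\end{proof}

Under the hypothesis of either proposition, the family $(c_{ijl})$ is a \v{C}ech $2$--cocycle with values in the constant sheaf $\bbR$. Another choice of the primitives $f_{ij}$ changes it by a coboundary. We denote its class by $[\omega]\in\rmH^2(M;\bbR)$.

\section{Stokes' formula}\label{sec:stokes}

We keep the atlas and the functions $f_{ij}$ from Section~\ref{sec:three}, and we assume throughout that $\alpha^2+\alpha>1$. The Lebesgue measures of the charts define a measure on $M$, of total mass $\vol(M)>0$. Our aim is to compute this mass from the functions $c_{ijl}$.

We cannot expect a partition of unity whose members are smooth in their respective charts. Instead, we use one whose members are smooth functions of finitely many functions of that kind. Let $N$ be the number of charts. Choose functions $\chi_i\geqslant0$ without a common zero, such that $\chi_i$ is smooth in the chart $i$ and has compact support $K_i\subset U_i$. On $\bbR^N\setminus0$ put $R_i(t)=t_i^4/\sum_lt_l^4$. With $\chi=(\chi_1,\dots,\chi_N)$, define
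\[
\rho_i=R_i(\chi),\qquad\rho_{ij}=(\partial_jR_i)(\chi),\qquad\rho_{ijl}=(\partial_l\partial_jR_i)(\chi).
\]
These functions are locally $\alpha$--H\"older in every chart, and all three are supported in $K_i$. From $\sum_iR_i=1$ we get
\begin{equation}\label{eq:sums}
\sum_i\rho_i=1,\qquad\sum_i\rho_{ij}=0,\qquad\sum_i\rho_{ijl}=0.
\end{equation}
We also have $\rho_{ijl}=\rho_{ilj}$. By Lemma~\ref{lem:rules}, the identities $d\rho_i=\sum_j\rho_{ij}\,d\chi_j$ and $d\rho_{ij}=\sum_l\rho_{ijl}\,d\chi_l$ hold in every chart, and they may be multiplied by any function that is locally $\alpha$--H\"older in that chart.

\begin{notation}
Let $X_j$ be the Hamiltonian vector field of $\chi_j$ in the chart $j$. For a function $F$ on $U_j\cap U_l$ that is locally $\alpha^2$--H\"older in the chart $j$, we put
\[
[F]_{jl}=\langle F\,d\chi_l,X_j\rangle_j.
\]
This is defined because $K_j\cap K_l$ is compact, and it is linear in $F$.
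\end{notation}

By Proposition~\ref{prop:skew}(b), we have
\begin{equation}\label{eq:skewjl}
[F]_{jl}=-[F]_{lj}
\end{equation}
whenever $F$ is locally $\alpha$--H\"older in the chart $j$ or in the chart $l$. In what follows, a product with $\rho_{ij}$ or $\rho_{ijl}$ is extended by zero outside $U_i$.

\begin{theorem}\label{thm:stokes}
For a weakly $\alpha$--symplectic atlas with $\alpha^2+\alpha>1$ on a closed manifold $M$, we have
\[
2n\vol(M)=\sum_{i,j,l}\,[\,c_{ijl}\,\rho_{ijl}\,]_{jl}.
\]
\end{theorem}

\begin{proof}
The calculation has three steps.

(Step 1) We express the integral of $\rho_i$ through the fields $X_j$. Formula~\eqref{eq:euler} and the chain rule, both in the chart $i$, give
\[
n\int\rho_i=-\sum_{a,j}\langle q^i_a\,\rho_{ij}\,d\chi_j,X_{p^i_a}\rangle_i.
\]
Apply Proposition~\ref{prop:skew}(b) on $U_i\cap U_j$ with $u=p^i_a$, $v=\chi_j$ and $F=q^i_a\rho_{ij}$. The support condition holds because $K_i\cap K_j$ is compact. We obtain
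\begin{equation}\label{eq:step1}
n\int\rho_i=\sum_j\langle\rho_{ij}\,\lambda_i,X_j\rangle_j.
\end{equation}

(Step 2) We work in the chart $j$, where $f_{ij}$ is locally $\alpha$--H\"older. By~\eqref{eq:f} and Lemma~\ref{lem:rules},
\[
\rho_{ij}\,\lambda_i=\rho_{ij}\,\lambda_j-\rho_{ij}\,df_{ij}=\rho_{ij}\,\lambda_j-d(\rho_{ij}f_{ij})+\sum_lf_{ij}\,\rho_{ijl}\,d\chi_l
\]
on $U_j$. The exact term pairs to zero with $X_j$, which is divergence free and compactly supported. We insert this into~\eqref{eq:step1} and sum over $i$. The terms $\rho_{ij}\lambda_j$ cancel by~\eqref{eq:sums}, and what remains is
\begin{equation}\label{eq:step2}
n\vol(M)=\sum_{i,j,l}\,[\,f_{ij}\,\rho_{ijl}\,]_{jl}.
\end{equation}

(Step 3) Interchange the names of $j$ and $l$ in~\eqref{eq:step2}. The function $f_{il}\rho_{ijl}$ is locally $\alpha$--H\"older in the chart $l$, so~\eqref{eq:skewjl} applies and gives
\begin{equation}\label{eq:step3}
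n\vol(M)=\sum_{i,j,l}\,[\,f_{il}\,\rho_{ijl}\,]_{lj}=-\sum_{i,j,l}\,[\,f_{il}\,\rho_{ijl}\,]_{jl}.
\end{equation}
Since $f_{jl}$ does not depend on $i$, the last identity in~\eqref{eq:sums} gives
\begin{equation}\label{eq:step4}
0=\sum_{i,j,l}\,[\,f_{jl}\,\rho_{ijl}\,]_{jl}.
\end{equation}
The sum of~\eqref{eq:step2}, \eqref{eq:step3}, and~\eqref{eq:step4} is the formula in the statement.
\end{proof}

The following corollary contains Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{corollary}\label{cor:main}
Let $M$ be a closed topological manifold of dimension $2n>0$. Suppose that it has an $\alpha$--symplectic atlas with $\alpha>(\sqrt5-1)/2$, or a weakly $\alpha$--symplectic atlas with $\alpha>1/\sqrt2$. Then the class $[\omega]\in\rmH^2(M;\bbR)$ is non-zero.
\end{corollary}

\begin{proof}
In both cases we have $\alpha^2+\alpha>1$, and the atlas is weakly $\alpha$--symplectic by Proposition~\ref{prop:weak}. The class $[\omega]$ is defined by Proposition~\ref{prop:constant2} in the first case and by Proposition~\ref{prop:constant1} in the second.

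Suppose that it vanishes. After restricting the charts and the functions $f_{ij}$ to a finite refinement of the cover, we then have locally constant functions $e_{ij}$ with $c_{ijl}=e_{ij}+e_{jl}-e_{il}$. The functions $f_{ij}-e_{ij}$ also satisfy~\eqref{eq:f}, and their cocycle~\eqref{eq:c} is zero. Theorem~\ref{thm:stokes}, applied to them, gives $\vol(M)=0$, a contradiction.
\end{proof}

In the proof of Theorem~\ref{thm:A}, the inequality $\alpha^2+\alpha>1$ is needed only to test a bracket against a function that is H\"older in one of its two charts, as in Proposition~\ref{prop:skew}(b). The class $[\omega]$ of an $\alpha$--symplectic atlas exists for all $\alpha>1/2$, and Proposition~\ref{prop:shell} holds in that whole range. We do not know whether $[\omega]$ can vanish when $1/2<\alpha\leqslant(\sqrt5-1)/2$, or whether its higher powers must be non-zero under the hypothesis of Theorem~\ref{thm:A}.

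\end{document}
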